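\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,bbm,a4wide}
\usepackage[colorlinks]{hyperref}

\def\Zset{\mathbb{Z}}
\def\Rset{\mathbb{R}}
\def\Rbar{\overline{\mathbb{R}}}
\def\rme{\mathrm{e}}
\def\rmd{\mathrm{d}}
\def\esp{\mathbb E}
\def\pr{\mathbb P}
\def\bx{\boldsymbol{x}}
\def\bz{\boldsymbol{z}}
\def\bN{\boldsymbol{N}}
\def\bmu{\boldsymbol{\mu}}
\def\mcp{\mathcal{P}}
\def\mct{\mathcal{T}}
\newcommand\1[1]{\mathbbm{1}_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Time series with prescribed conditional extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A conditional extreme value model specifies, for each component of a random vector or each date of a time series, the limiting distribution of the other components given that this one is large. The self-consistency problem asks which specifications are the limits of an actual joint distribution. We solve it for random vectors, stationary time series and stationary lattice fields, with arbitrary normalizations and a prescribed continuous marginal distribution. The answer is a family of linear inequalities, each involving finitely many sites, and when they hold there is an ergodic solution. In the usual extremally independent models they impose no restriction at all. In the presence of extremal dependence we obtain explicit criteria for the tail process of Kulik and Soulier and for the Heffernan--Tawn model, and we show that pairwise compatibility is not sufficient in general. We also construct sample continuous stationary processes with prescribed conditional spatial extremes, and we prove that no extremally independent tail process implies hidden regular variation.
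\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\{X_t,t\in\Zset\}$ be a non negative stationary time series, regularly varying with tail index $\alpha>0$. Its behavior around an extreme value is described by the tail process of \cite{BS}, which is the limit in distribution of $\{X_t/x\}$ given $X_0>x$. The class of all tail processes is known. Stationarity forces an identity called the time change formula \cite{BS,PS}, and every process which satisfies it comes from a stationary series \cite{J,DHS}. This theory says nothing about extremally independent series, for which $X_t/x$ tends to zero at every lag $t\ne0$.

To describe such series, Kulik and Soulier \cite{KS} give each lag its own scaling function $b_t$. Their assumption amounts to the convergence, conditionally on $X_0>x$ and in the sense of finite dimensional distributions,
\begin{align}
  \label{eq:KS}
  \left(\frac{X_0}{x},\frac{X_1}{b_1(x)},\frac{X_2}{b_2(x)},\dots\right) \Longrightarrow
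  \left(Y_0,Y_0^{\kappa_1}J_1,Y_0^{\kappa_2}J_2,\dots\right) \; .
\end{align}
Here $b_t$ is regularly varying with index $\kappa_t$, the conditional scaling exponent, and $Y_0$ is a Pareto variable with index $\alpha$, independent of $\{J_t\}$. They compute the limit for several models. Further Markov chains are treated in \cite{PSTB} and estimators in \cite{BKS}. These works start from a process and find the limit. The converse question is which exponents $\{\kappa_t\}$ and which processes $\{J_t\}$ can occur.

This question has accompanied the conditional approach since its introduction by Heffernan and Tawn \cite{HT}. In applications one writes down, for each component $i$, a model of the form
\begin{align}
  \label{eq:HT}
  X_k \approx \alpha_{k|i}X_i + X_i^{\beta_{k|i}} Z_{k|i} \; , \quad k\ne i \; , \qquad \text{given that $X_i$ is large.}
\end{align}
These models are meant to be the limits of one joint distribution with standardized margins, but they are specified separately, and nothing guarantees that such a distribution exists. This is the \emph{self-consistency problem}. Heffernan and Tawn proposed to equate the densities of two models on the region where both apply. Constraints at finite thresholds were developed in \cite{KPT,LT}. Das and Resnick \cite{DR}, working in the framework of \cite{HR}, derived necessary conditions on the limits in dimension two. The same issue arises for the spatial model of \cite{WT}, which is defined by conditioning on one site at a time. To our knowledge, the possible limits have been characterized only in the classical case, where all components have the same normalization; for vectors see \cite{S}.

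The purpose of this paper is to characterize them in general. Our main result, Theorem~\ref{theo:main} in Section~\ref{sec:models}, is a necessary and sufficient condition for a family of conditional models to be the limit of a random vector, a stationary time series or a stationary lattice field with a given marginal distribution. No regularity is required of the normalizations or of the limit laws. The theorem shows that every obstruction is already visible on finitely many sites, one threshold at a time, as a violated linear inequality.

The following sections make the condition explicit. In Section~\ref{sec:tail-process} we prove that if $b_t(x)=o(x)$ for all $t\geq1$, then every process $\{J_t\}$ occurs in (\ref{eq:KS}). Otherwise, for positive $J_t$ and comparable scaling functions, the sequence $\{b_t\}$ must be periodic and one inequality decides the question. We also show there that conditional models may be compatible in pairs without being compatible, and we disprove a conjecture on hidden regular variation recorded in \cite{KS}. In Section~\ref{sec:HT} we treat the model (\ref{eq:HT}) with Laplace margins. It is always self-consistent if all $|\alpha_{k|i}|<1$, and three explicit conditions are necessary and sufficient over the range $[-1,1]\times[0,1)$ of the parameters. In Section~\ref{sec:spatial} we show that the extremally independent spatial models of \cite{WT} are limits of stationary processes with continuous paths, whereas those with a finite range of extremal dependence and real valued residuals are not limits of any process.

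Section~\ref{sec:proof} is devoted to the proof of Theorem~\ref{theo:main}. It uses two classical tools, the duality theorem for marginal problems \cite{K} and Poisson processes of storms, familiar from max-stable theory \cite{Sch}. The new step is to join unrelated solutions, each valid in a limited range of thresholds, into one stationary process while keeping the marginal distribution exact. Section~\ref{sec:concluding} lists what remains open.

\section{Conditional models and their realizations}
\label{sec:models}

The set of sites is $T=\Zset^m\times\{1,\dots,d\}$, with $m\geq0$ and $d\geq1$. The group $\Zset^m$ acts on $T$ by the shifts $i\mapsto i+s$, and stationarity refers to this action. The case $m=0$ is that of random vectors, and $m=d=1$ is that of univariate time series. We fix a continuous distribution function $F$ such that $\bar F(x)=1-F(x)>0$ for all $x$, and we use the same letter for the associated measure. We equip $\Rbar=[-\infty,\infty]$ with the metric $\rho(y,z)=|\arctan y-\arctan z|$, and its finite powers with the maximum metric.

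\begin{definition}
  A \textbf{conditional model} consists, for each $i\in T$, of a set $V_i\subset T\setminus\{i\}$, Borel functions $N_{k|i}:\Rset^2\to\Rbar$, $k\in V_i$, and the distribution $G_i$ of a family $Z_{\cdot|i}=(Z_{k|i})_{k\in V_i}$ of $\Rbar$-valued random variables, called the residuals. These data are invariant under shifts: $V_{i+s}=V_i+s$, $N_{k+s|i+s}=N_{k|i}$, and $(Z_{k+s|i+s})_{k\in V_i}$ has distribution $G_i$.

  The model is \textbf{realizable} if there is a stationary process $\{X_i,i\in T\}$, with all marginal distributions equal to $F$, such that for every $i$, conditionally on $X_i>u$ and as $u\to\infty$,
  \begin{align}
    \label{eq:realization}
    \big(N_{k|i}(X_i,X_k)\big)_{k\in V_i} \Longrightarrow Z_{\cdot|i}
  \end{align}
  in the sense of finite dimensional distributions.
\end{definition}

Let $W\subset T$ be finite and $i\in W$. Put $E_i=[0,1]\times\Rbar^{V_i\cap W}$, and let $\mu_i$ be the product of the uniform distribution and of the distribution of $(Z_{k|i})_{k\in V_i\cap W}$. For $\bx\in\Rset^W$ with $x_i>u$, define
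\begin{align*}
  \bN_{i,u}(\bx) = \left( \frac{\bar F(x_i)}{\bar F(u)} , \big(N_{k|i}(x_i,x_k)\big)_{k\in V_i\cap W} \right) \in E_i \; .
\end{align*}
Applying (\ref{eq:realization}) at the thresholds $u'$ such that $\bar F(u')=t\bar F(u)$, $0<t\leq1$, we see that it is equivalent to the convergence to $\mu_i$ of the law of $\bN_{i,u}(X)$ given $X_i>u$, for all $W$.

\begin{theorem}
  \label{theo:main}
  For any conditional model, the following statements are equivalent.
  \begin{enumerate}[(i)]
  \item The model is realizable.
  \item The model is realized by a shift equivariant function of an i.i.d.\ field on $\Zset^m$, hence by an ergodic process if $m\geq1$.
  \item For every finite set $W\subset T$, there exist finite measures $M_u$ on $\Rset^W$ such that, for all $i\in W$, as $u\to\infty$,
    \begin{gather}
      \label{eq:local-a}
      \bar F(u)^{-1} M_u(x_i>u \, , \ \bN_{i,u}\in\cdot\,) \Longrightarrow \mu_i \; , \\
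      \label{eq:local-b}
      \sup_B \{M_u(x_i\in B)-F(B)\} = o(\bar F(u)) \; ,
    \end{gather}
    where the supremum is over all Borel sets.
  \item Let $W\subset T$ be finite, let $f_i$ be continuous functions on $E_i$ and let $g_{i,u}:\Rset\to(-\infty,\infty]$ be $F$-integrable. If
    \begin{align}
      \label{eq:pointwise}
      \sum_{i\in W} f_i(\bN_{i,u}(\bx))\1{\{x_i>u\}} \leq \sum_{i\in W} g_{i,u}(x_i)
    \end{align}
    for all $u$ and all $\bx\in\Rset^W$, then
    \begin{align}
      \label{eq:inequality}
      \sum_{i\in W}\int f_i\,\rmd\mu_i \leq \liminf_{u\to\infty}\frac1{\bar F(u)}\sum_{i\in W}\int g_{i,u}\,\rmd F \; .
    \end{align}
  \end{enumerate}
\end{theorem}

We postpone the proof to Section~\ref{sec:proof} and comment on the statement.
\begin{itemize}
\item Condition (iv) involves only the ingredients of the model. It shows that, for given normalizations, the set of realizable families $\{G_i\}$ is convex and weakly closed.
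\item In (iii), the measures attached to different thresholds or to different sets $W$ need not be related, and no stationarity is required of them. In particular, a stationary model is realizable as soon as each of its finite dimensional restrictions is realized by some random vector.
\item The proof shows that (\ref{eq:local-a}) need not be checked if $V_i\cap W$ is empty.
\end{itemize}

\subsection{Extremal independence}
\label{sec:free}

In an extremally independent model, a large value at $i$ sends $X_k$ to a region which is much more likely than the large value itself. We take this as a definition.

\begin{definition}
  A pair $(i,k)$ of distinct sites is \textbf{free} if $k\notin V_i$, or if for almost every value $z$ of $Z_{k|i}$ and every neighborhood $O$ of $z$ in $\Rbar$,
  \begin{align*}
    \lim_{x\to\infty} \frac{F(\{y: N_{k|i}(x,y)\in O\})}{\bar F(x)} = \infty \; .
  \end{align*}
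\end{definition}

\begin{lemma}
  \label{lem:free}
  If $(i,k)$ is free, there is a Markov kernel $R_{k|i}$ with the following property. Let $\lambda(\rmd r,\rmd\bz)$ be a finite measure whose second marginal is absolutely continuous with respect to $G_i$. Let $x_u$ be Borel functions such that, for each $r$, $x_u(r)\to\infty$ and $\liminf_u\bar F(x_u(r))/\bar F(u)>0$. Given $(r,\bz)$, draw $y_u$ from $R_{k|i}(x_u(r),\bz,\cdot)$. Then, for all $C>0$,
  \begin{align}
    \label{eq:negligible}
    \lim_{u\to\infty} \ \sup_{B:\,F(B)\leq C\bar F(u)} \lambda(y_u\in B) = 0 \; ,
  \end{align}
  and if $k\in V_i$, then $N_{k|i}(x_u(r),y_u)\to z_k$ in $\lambda$-measure.
\end{lemma}

\begin{proof}
  If $k\notin V_i$, take $R_{k|i}=F$. Otherwise, put $A_n(x,z)=\{y:\rho(N_{k|i}(x,y),z)\leq1/n\}$. Let $n(x,z)$ be the largest integer $n\in[1,x]$ such that $F(A_n(x,z))\geq n\bar F(x)$, and let $R_{k|i}(x,\bz,\cdot)$ be $F$ conditioned on $A_{n(x,z_k)}(x,z_k)$. If there is no such integer, use $F$ itself. Since the pair is free, $n(x,z_k)\to\infty$ as $x\to\infty$, for almost all $z_k$. This gives the second claim. Moreover
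  \begin{align*}
    R_{k|i}(x,\bz,B) \leq \frac{F(B)}{n(x,z_k)\bar F(x)} \; ,
  \end{align*}
  and (\ref{eq:negligible}) follows by dominated convergence.
\end{proof}

In all our applications, $M_u$ will be $\bar F(u)$ times a finite sum of images of measures $\lambda$ of this kind. Its total mass is then $O(\bar F(u))$, so that only sets with $F(B)=O(\bar F(u))$ matter in (\ref{eq:local-b}). By (\ref{eq:negligible}), a term in which $x_k$ is drawn from one of the kernels $R_{k|i}$ can be ignored when we check (\ref{eq:local-a}) and (\ref{eq:local-b}) at the site $k$.

\begin{theorem}
  \label{theo:free}
  A conditional model in which all pairs are free is realizable.
\end{theorem}

\begin{proof}
  Fix $W$. For $i\in W$, let $r$ be uniform on $(0,1)$ and let $\bz$ be independent of $r$ with distribution $G_i$. Put $x_i=F^{\leftarrow}(1-r\bar F(u))$ and draw the other $x_k$, $k\in W$, independently from $R_{k|i}(x_i,\bz,\cdot)$. Let $M_u^i$ be $\bar F(u)$ times the law of $\bx$, and $M_u=\sum_{i\in W}M_u^i$. At the site $i$ only $M_u^i$ has to be considered. Its $i$-th marginal is the restriction of $F$ to $(u,\infty)$, which gives (\ref{eq:local-b}), and (\ref{eq:local-a}) follows from Lemma~\ref{lem:free}.
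\end{proof}

\section{The tail process of a heavy tailed time series}
\label{sec:tail-process}

Fix $\alpha>0$. Let $b_t$, $t\geq1$, be positive functions, regularly varying with indices $\kappa_t\in\Rset$, and let $J=(J_t)_{t\geq1}$ be a sequence of non negative random variables with distribution $G$. Set $b_0(x)=x$ and $\kappa_0=J_0=1$. We call $(b,J)$ \emph{attainable} if (\ref{eq:KS}) holds for some non negative stationary time series which is regularly varying with index $\alpha$.

\begin{theorem}
  \label{theo:tail-process}
  \begin{enumerate}[(i)]
  \item If $b_t(x)=o(x)$ for all $t\geq1$, then $(b,J)$ is attainable, whatever the distribution of $J$.
  \item Assume that the condition in (i) fails, that all the $J_t$ are almost surely positive, and that for all $s,t\geq0$, either $b_s=b_t$ or $b_s/b_t$ tends to $0$ or to $\infty$. Then $(b,J)$ is attainable if and only if there is an integer $q\geq1$ such that $b_t(x)=o(x)$ for $0<t<q$, $b_{t+q}=b_t$ for all $t\geq0$, and
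    \begin{align}
      \label{eq:subinvariance}
      \esp\left[J_q^\alpha \, f\big((J_{t+q}J_q^{-\kappa_t})_{t\geq1}\big)\right] \leq \esp[f(J)]
    \end{align}
    for all non negative measurable functions $f$.
  \end{enumerate}
  In both cases the time series can be chosen ergodic.
\end{theorem}

Thus every sequence in $(-\infty,1]$ is the sequence of conditional scaling exponents of an extremally independent series (for $\kappa_t=1$, take $b_t(x)\sim x/\log x$). In (ii), on the contrary, extremal dependence at one lag forces the exponents to be periodic. The assumption on the $b_t$ in (ii) is only a normalization if their ratios converge in $[0,\infty]$, because constants can be absorbed into $J$. When $q=1$ and $J_t$ is the product of the first $t$ terms of an i.i.d.\ sequence, (\ref{eq:subinvariance}) is the familiar condition $\esp[J_1^\alpha]\leq1$ for tail chains; see \cite{JS}.

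\begin{proof}
  For the constructions we use the distribution $F$ on $(0,\infty)$ given by
  \begin{align}
    \label{eq:F}
    F(x)=\frac1{2(1-\log x)} \; , \ \ 0<x\leq1 \; , \qquad \bar F(x)=\tfrac12x^{-\alpha} \; , \ \ x\geq1 \; ,
  \end{align}
  and the model $V_0=\{1,2,\dots\}$, $N_{t|0}(x,y)=y/b_t(x)$, $G_0=G$. By the uniform convergence theorem for regularly varying functions, a realization of this model satisfies (\ref{eq:KS}). If each ratio $b_t(x)/x$ has a finite limit, then $\{X_t/x,t\geq0\}$ also converges given $X_0>x$, and the series is regularly varying by \cite[Theorem~2.1]{BS}.

  If $O$ is a bounded open interval away from zero in $(0,\infty)$, there is $c>0$ such that $F(bO)\geq c\min\{b^{-\alpha},(1+|\log b|)^{-2}\}$ for all $b>0$. Since $|\log b_t(x)|=O(\log x)$, the pair $(0,t)$ is free whenever $b_t(x)=o(x)$. Theorem~\ref{theo:free} now gives (i).

  We turn to (ii). For a measure $H$ on positive sequences, define $\mct H$ by
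  \begin{align*}
    \mct H(f) = \int z_q^\alpha \, f\big((z_{t+q}z_q^{-\kappa_t})_{t\geq1}\big) \, H(\rmd\bz) \; .
  \end{align*}
  Then (\ref{eq:subinvariance}) reads $\mct G\leq G$. If the exponents have period $q$, then $\mct^l$ is given by the same formula with $lq$ in place of $q$.

  \emph{Necessity.} Assume (\ref{eq:KS}). Then $\pr(X_t>b_t(x))$ is at least a constant multiple of $\pr(X_0>x)$, so by stationarity $b_t(x)/x$ cannot tend to infinity. Let $q\geq1$ be the smallest integer with $b_q=b_0$. The event $\{X_0>x,X_q>x\}$ has a probability of the same order as $\pr(X_0>x)$. Given this event, both $X_{t+q}/b_{t+q}(x)$ and $X_{t+q}/b_t(x)$ are tight in $(0,\infty)$, by (\ref{eq:KS}) applied at the dates $0$ and $q$. Hence $b_{t+q}=b_t$.

  Let $\bmu$ be the image of $\alpha r^{-\alpha-1}\rmd r\,G(\rmd\bz)$, $r>0$, under the injective map $(r,\bz)\mapsto(r^{\kappa_t}z_t)_{t\geq0}$, where $z_0=1$. Let $f\geq0$ be a bounded continuous function of finitely many coordinates which vanishes when $y_0$ is near zero. By (\ref{eq:KS}) and a change of threshold,
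  \begin{align*}
    \lim_{x\to\infty}\frac{\esp[f((X_t/b_t(x))_{t\geq0})]}{\pr(X_0>x)} = \bmu(f) \; .
  \end{align*}
  Apply this also to $\chi(y_0)f(y_q,y_{q+1},\dots)$, where $0\leq\chi\leq1$ is continuous and vanishes near zero. By stationarity the second limit is at most the first. Letting $\chi$ increase to 1, we find that the image of $\bmu$ under the shift by $q$ is dominated by $\bmu$. The change of variable $r'=rz_q$ shows that this image is the measure obtained from $\mct G$ in the way $\bmu$ is obtained from $G$. Thus $\mct G\leq G$.

  \emph{Sufficiency.} We check condition (iii) of Theorem~\ref{theo:main} for $W=\{1,\dots,n\}$, which is enough. Put $H_i=G$ for $i\leq q$ and $H_i=G-\mct G$ for $i>q$. By telescoping, for each $j\in W$,
  \begin{align}
    \label{eq:telescope}
    \sum_{l\geq0,\ lq<j}\mct^lH_{j-lq}=G \; .
  \end{align}
  Let $\lambda_i$ be the restriction of $\alpha r^{-\alpha-1}\rmd r\,H_i(\rmd\bz)$ to the set where $rz_{lq}>1$ for some $l\geq0$ with $i+lq\leq n$. It is finite, because $\int z_{lq}^\alpha\,\rmd H_i$ is the mass of $\mct^lH_i$, which is at most 1. Given $(r,\bz)$, put $x_{i+lq}=urz_{lq}$ for $l\geq0$, and draw each remaining $x_k$ from $R_{k|i}(ur,\bz,\cdot)$. This is possible since the corresponding pairs, including those with $k<i$, are free. Let $M_u$ be $\bar F(u)$ times the sum over $i\in W$ of the images of the $\lambda_i$.

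  At a site $j$, only the terms $i=j-lq$ have to be considered. For such a term, $x_{j+t}/b_t(x_j)$ tends in measure to $z_{t+lq}z_{lq}^{-\kappa_t}$. After the change of variable $r'=rz_{lq}$, the pair formed by $x_j/u$ and these limits has, on $\{x_j>u\}$, the measure $\alpha r'^{-\alpha-1}\rmd r'\otimes\mct^lH_i$. So (\ref{eq:telescope}) gives (\ref{eq:local-a}). By the same computation, the sum of the $j$-th marginals of these terms is dominated by $\frac12\alpha y^{-\alpha-1}\rmd y$, which is $F$ on $[1,\infty)$. Its mass on $(0,1)$ is $o(\bar F(u))$, because the $\lambda_i$ are finite and $x_j\to\infty$. This gives (\ref{eq:local-b}).
\end{proof}

\subsection{Hidden regular variation}
\label{sec:hrv}

Hidden regular variation of a non negative pair $(X_0,X_h)$ implies that the function $p_h(x)=\pr(X_0>x,X_h>x)$ is regularly varying; see \cite{R}. According to a conjecture stated in \cite[Section~2.5]{KS} and attributed there to \cite{DR}, hidden regular variation should follow from extremal independence and the existence of a conditional limit. This fails for every choice of the limit.

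\begin{proposition}
  If $b_t(x)=o(x)$ for all $t\geq1$, then $(b,J)$ is attained by a stationary, extremally independent series in which no pair $(X_0,X_h)$, $h\geq1$, has hidden regular variation.
\end{proposition}

\begin{proof}
  Let $\{X_t\}$ be given by Theorem~\ref{theo:tail-process}(i), with marginal distribution (\ref{eq:F}). Then $p_h=o(\bar F)$ for each $h\geq1$. Choose $1\leq x_1<x_2<\cdots$ such that $p_h(x_n)\leq n^{-2}\bar F(x_n)$ for $h\leq n$ and such that the numbers $\pi_n=\bar F(x_n)/n$ satisfy $\pi_{n+1}\leq\pi_n/(n+1)$. Let $V$ be equal to $2x_n$ with probability $\pi_n$, $n\geq1$, and to zero otherwise. For $2x_{n-1}\leq x<2x_n$ we have $\pr(V>x)\leq2\pi_n\leq2\bar F(x/2)/n$, so $\pr(V>x)=o(\bar F(x))$. Consider the equal mixture of $\{X_t\}$ and of the constant series equal to $V$. It is stationary, regularly varying and extremally independent, and it satisfies (\ref{eq:KS}). Its joint tail $p_h'$ satisfies $p_h'(x_n)\geq\pi_n/2$ and $p_h'(2x_n)=o(\pi_n)$, so it is not regularly varying.
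\end{proof}

\subsection{Pairwise compatibility is not sufficient}
\label{sec:counter}

The time change formula relates two conditioning sites, and so does the constraint of \cite{HT} on densities. The following example shows that no condition of this form can replace (\ref{eq:inequality}). It is modeled on the classical example of three compatible bivariate laws with no joint law \cite{V}.

Take $F$ as in (\ref{eq:F}) and six components, labeled $1,2,3,12,13,23$. We condition only on the first three. For $\{i,j,k\}=\{1,2,3\}$, we prescribe that, given $X_i>u$,
\begin{align*}
  \left(\frac{X_j}{X_i},\frac{X_k}{X_i},\frac{X_{ij}}{X_i^{1/3}},\frac{X_{ik}}{X_i^{1/3}},\frac{X_{jk}}{X_i^{2/3}}\right) \Longrightarrow
  \tfrac14\delta_{(1,1,1,2,0)}+\tfrac14\delta_{(1,1,2,1,0)}+\tfrac12\delta_{(0,0,1,1,1)} \; ,
\end{align*}
where $\delta$ denotes a Dirac mass. No random vector satisfies the three requirements. Indeed, given $X_1>u$, with probability tending to $1/2$ the variables $X_1,X_2,X_3$ are asymptotically equal. On this event all three limits apply. They force $X_{12}$, $X_{13}$ and $X_{23}$, divided by $X_1^{1/3}$, to be close to three distinct elements of $\{1,2\}$.

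However, any two of the requirements can be met. For $i=1,2$, let $M_u$ be the sum of three terms, in each of which $x$ has the measure $F/2$ on $(u,\infty)$. In the first, $x_1=x_2=x_3=x$, and $x^{-1/3}(x_{12},x_{13},x_{23})$ is asymptotically $(1,2,2)$ or $(2,1,1)$ with equal probabilities. In the other two, $x_i=x$ for $i=1$ or $i=2$, and the normalized vector above is asymptotically $(0,0,1,1,1)$. The components that are not equal to $x$ are drawn as in Lemma~\ref{lem:free}. Then (\ref{eq:local-b}) holds at all sites and (\ref{eq:local-a}) at the sites 1 and 2, so Theorem~\ref{theo:main} applies.

\section{The Heffernan--Tawn model}
\label{sec:HT}

In this section $F$ is the Laplace distribution, with density $\frac12\rme^{-|x|}$, as in \cite{KPT}. We take $V_i=T\setminus\{i\}$, real valued residuals and, for $x\geq1$,
\begin{align*}
  N_{k|i}(x,y)=\frac{y-\alpha_{k|i}x}{x^{\beta_{k|i}}} \; .
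\end{align*}
We set $\alpha_{i|i}=1$, $\beta_{i|i}=0$, $Z_{i|i}=0$ and $\gamma_{k|i}=\alpha_{k|i}\1{\{\beta_{k|i}=0\}}$. We write $i\to j$ if $(\alpha_{j|i},\beta_{j|i})=(1,0)$, which is the case of extremal dependence.

\begin{theorem}
  \label{theo:HT}
  \begin{enumerate}[(i)]
  \item If $|\alpha_{k|i}|<1$ and $\beta_{k|i}<1$ for all $k\ne i$, the model is realizable, whatever the distributions $G_i$.
  \item Assume that $(\alpha_{k|i},\beta_{k|i})\in[-1,1]\times[0,1)$ and that $Z_{k|i}$ has no atom, for all $k\ne i$. The model is realizable if and only if the following three conditions hold.
    \begin{enumerate}[a.]
    \item If $|\alpha_{k|i}|=1$ and $\beta_{k|i}>0$, then $\alpha_{k|i}Z_{k|i}<0$ almost surely.
    \item If $i\to j$, then $(\alpha_{k|j},\beta_{k|j})=(\alpha_{k|i},\beta_{k|i})$ for all $k\in T$, and for all non negative measurable $f$,
      \begin{align}
        \label{eq:TCF}
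        \esp[f(Z_{\cdot|j})]=\esp\left[\rme^{Z_{j|i}}f\big((Z_{k|i}-\gamma_{k|i}Z_{j|i})_{k\in T}\big)\right] \; .
      \end{align}
      In particular, $\to$ is an equivalence relation.
    \item If $i_1,\dots,i_n$ are pairwise inequivalent sites and $(\alpha_{k|i_l},\beta_{k|i_l})=(-1,0)$ for all $l$, then $\sum_{l=1}^n\esp[\rme^{-Z_{k|i_l}}]\leq1$.
    \end{enumerate}
  \end{enumerate}
\end{theorem}

Part (i) says that, under extremal independence, self-consistency of the limits implies no relation between the models attached to different components. Condition a is a restriction of a known type, imposed by the margins; see \cite{KPT,WT}. Formula (\ref{eq:TCF}) extends the time change formula of \cite{BS,S} to components which live on different scales. For a stationary univariate field, condition b implies that the extremally dependent lags form a subgroup of $\Zset^m$, and that the parameters are constant on its cosets. Condition c expresses that several sites have to share the lower tail of $X_k$.

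\begin{proof}
  Let $O$ be a bounded interval with non empty interior. If $|\alpha_{k|i}|<1$, the interval $\alpha_{k|i}x+x^{\beta_{k|i}}O$ has $F$-measure $\exp\{-|\alpha_{k|i}|x+o(x)\}$, so the pair $(i,k)$ is free. This proves (i), by Theorem~\ref{theo:free}. Under condition a, the pairs with $|\alpha_{k|i}|=1$ and $\beta_{k|i}>0$ are free as well, since the measure of the interval is then at least $\exp\{-x+cx^{\beta_{k|i}}\}$ for some $c>0$ and large $x$, when $O$ is a small neighborhood of $Z_{k|i}$.

  \emph{Necessity.} Let $X$ be a realization. Given $X_i>u$, the excess $X_i-u$ is a standard exponential variable $E$, asymptotically independent of the residuals.

  Let $|\alpha_{k|i}|=1$ and $\beta_{k|i}>0$. If $\pr(\alpha_{k|i}Z_{k|i}>\delta)>0$ for some $\delta>0$, then $\pr(|X_k|>u+\delta u^{\beta_{k|i}})$ is at least a constant multiple of $\rme^{-u}$, which is false. As there is no atom at zero, a holds. It follows that
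  \begin{align}
    \label{eq:drop}
    X_j-X_i\to-\infty \ \text{ in probability given $X_i>u$, unless $i\to j$.}
  \end{align}

  Assume that $i\to j$. The event $A_u=\{X_i>u,X_j>u\}$ then has a probability of order $\rme^{-u}$, so $j\to i$ by (\ref{eq:drop}). Given $X_i>u$, the pair formed by $X_j-u$ and $(X_k-\alpha_{k|i}u)u^{-\beta_{k|i}}$ converges to $(E+Z_{j|i},Z_{k|i}+\gamma_{k|i}E)$, whose components have no atoms. Hence, given $A_u$, the variable $(X_k-\alpha_{k|i}u)u^{-\beta_{k|i}}$ has a non degenerate limit. The same is true with $j$ in place of $i$, and the convergence of types theorem yields the equality of the parameters. Consequently, on $\{|X_j-X_i|\leq K\}$ and given $X_i>u-K$,
  \begin{align}
    \label{eq:change}
    N_{k|j}(X_j,X_k)=N_{k|i}(X_i,X_k)-\gamma_{k|i}(X_j-X_i)+o_P(1) \; .
  \end{align}
  Let $f\geq0$ be a bounded continuous function of finitely many coordinates, and let $g\geq0$ be continuous with support in $[-K,K]$. We compute the limit of
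  \begin{align*}
    \bar F(u)^{-1}\esp\big[f\big((N_{k|j}(X_j,X_k))_k\big)\,g(X_j-X_i)\1{\{X_j>u\}}\big]
  \end{align*}
  by conditioning first on $X_j>u$, then on $X_i>u-K$. By (\ref{eq:change}) we obtain
  \begin{align*}
    \esp[f(Z_{\cdot|j})g(-Z_{i|j})]=\int_{\Rset}\rme^{-r}\,\esp\big[f\big((Z_{k|i}-\gamma_{k|i}Z_{j|i})_k\big)g(Z_{j|i})\1{\{r+Z_{j|i}>0\}}\big]\,\rmd r \; .
  \end{align*}
  Integrating in $r$ and letting $g$ increase to 1 gives (\ref{eq:TCF}).

  In the situation of c, the events $\{X_{i_l}>u-K,\,X_k<-u\}$ have probabilities equivalent to $\bar F(u)\esp[\exp\{-\max(Z_{k|i_l},-K)\}]$. By (\ref{eq:drop}), their pairwise intersections have probability $o(\bar F(u))$. Their union has probability at most $F(-u)=\bar F(u)$. Letting $K\to\infty$ gives c.

  \emph{Sufficiency.} Fix a finite set $W$. For each equivalence class $C$ which meets $W$, choose $i=i_C\in C\cap W$. Let $\lambda_C$ be the restriction of $\rme^{-r}\rmd r\,G_i(\rmd\bz)$, $r\in\Rset$, to the set where $r+z_j>0$ for some $j\in C\cap W$, with $z_i=0$. By (\ref{eq:TCF}), $\esp[\rme^{Z_{j|i}}]=1$ for $j\in C$, so $\lambda_C$ is finite. Given $(r,\bz)$, put $x_k=\alpha_{k|i}(u+r)+z_k$ if $|\alpha_{k|i}|=1$ and $\beta_{k|i}=0$. For the other $k\in W$, the pair $(i,k)$ is free and we draw $x_k$ from $R_{k|i}(u+r,\bz,\cdot)$. Let $M_u^C$ be $\bar F(u)$ times the image of $\lambda_C$, and $M_u=\sum_CM_u^C$.

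  Let $j\in C\cap W$. The other classes give mass $o(\bar F(u))$ to $\{x_j>u\}$. Under $\lambda_C$, on this set, the pair $(x_j-u,\bz)$ has the measure $\rme^{-r'}\rmd r'\,\rme^{z_j}G_i(\rmd\bz)$, $r'>0$, and $N_{k|j}(x_j,x_k)$ tends in measure to $z_k-\gamma_{k|i}z_j$. Thus (\ref{eq:TCF}) gives (\ref{eq:local-a}).

  Consider now the $k$-th marginal of $M_u^C$, for $k\in W$. If $k\in C$, it is dominated by $\frac12\rme^{-y}\rmd y$ and has mass $o(\bar F(u))$ on the negative half line. If $(\alpha_{k|i_C},\beta_{k|i_C})=(-1,0)$, it is dominated by $\frac12\esp[\rme^{-Z_{k|i_C}}]\rme^{y}\rmd y$ and has mass $o(\bar F(u))$ on the positive half line. In the remaining cases it can be ignored, by Lemma~\ref{lem:free}. Summing over $C$ and using c, we obtain (\ref{eq:local-b}).
\end{proof}

\section{Spatial processes}
\label{sec:spatial}

Wadsworth and Tawn \cite{WT} assume that $\{X(t),t\in\Rset^m\}$, $m\geq1$, is stationary with continuous paths, that $\pr(X(0)>u)\sim\rme^{-u}$ and that, given $X(0)>u$,
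\begin{align}
  \label{eq:WT}
  \left(X(0)-u,\left(\frac{X(t)-a_t(X(0))}{b_t(X(0))}\right)_{t\ne0}\right)\Longrightarrow(E,Z)
\end{align}
in the sense of finite dimensional distributions, where $E$ is standard exponential and independent of the process $Z$. They then choose parametric forms for $a$, $b$ and $Z$. Theorem~\ref{theo:main} applies on any lattice. On the whole space we use a direct construction.

\begin{theorem}
  \label{theo:spatial}
  Let $a_t(x)\in\Rset$ and $b_t(x)>0$ be continuous in $(t,x)$ for $t\ne0$ and $x\geq1$. Assume that for each $t\ne0$, as $x\to\infty$,
  \begin{gather}
    \label{eq:C1}
    \limsup a_t(x)/x<1 \; , \qquad b_t(x)=o(x) \; , \\
    \label{eq:C2}
    \sup_{|s|\leq\rme^{-\sqrt x}}\big\{|a_{t-s}(x)-a_t(x)|+|b_{t-s}(x)-b_t(x)|\big\}=o(b_t(x)) \; .
  \end{gather}
  Let $Z$ be any real valued process with continuous paths on $\Rset^m\setminus\{0\}$. Then there is a stationary process $X$ with continuous paths such that $\pr(X(0)>u)\sim\rme^{-u}$ and (\ref{eq:WT}) holds.
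\end{theorem}

The conditions are satisfied by $a_t(x)=x\exp\{-(|t|/\lambda)^\kappa\}$, $\lambda,\kappa>0$, together with $b_t(x)=x^\beta$ or $b_t(x)=1+a_t(x)^\beta$, $0\leq\beta<1$.

\begin{proof}
  Put $\delta(x)=\rme^{-\sqrt x}$ and let $\omega$ be the volume of the unit ball. Consider a Poisson process of storms $(s,x,Z)$, with center $s\in\Rset^m$, height $x>1$ and intensity
  \begin{align*}
    \omega^{-1}\delta(x)^{-m}\rme^{-x}\,\rmd s\,\rmd x\,\pr(Z\in\cdot) \; .
  \end{align*}
  Let $\pi_x(t)$ be equal to 1 for $|t|\leq\delta(x)$, to 0 for $|t|\geq(1+1/x)\delta(x)$, and linear in $|t|$ in between. Define $w_x(t)$ in the same way with the radii $x$ and $x+1$. The value of a storm at the point $s+t$ is
  \begin{align*}
    g(t)=\pi_x(t)\,x+(1-\pi_x(t))\min\{a_t(x)+b_t(x)Z(t),\,x-x^{2/3}\} \; ,
  \end{align*}
  with $g(0)=x$. This is a continuous function of $t$. We call the balls with center $s$ and radii $\delta(x)$ and $x+1$ the core and the support of the storm. A bounded set meets finitely many supports, since $(x+1)^m\rme^{m\sqrt x-x}$ is integrable. To define $X(t)$, start from $y=0$, go through the storms whose support contains $t$ in order of increasing height, and at each step replace $y$ by $w_x(t-s)g(t-s)+(1-w_x(t-s))y$. The resulting process is stationary and has continuous paths.

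  If $X(0)>u>1$, then some storm whose support contains $0$ has a value larger than $u$ at $0$. The expected number of such storms with $0$ in their core is $\rme^{-u}$. The expected number of the others is at most
  \begin{align*}
    \int_u^\infty\{(1+1/x)^m-1\}\rme^{-x}\,\rmd x+\int_{u+u^{2/3}}^\infty(x+1)^m\rme^{m\sqrt x-x}\,\rmd x=o(\rme^{-u}) \; .
  \end{align*}
  Fix a finite set $K$ containing $0$. Call a storm good if its height exceeds $u$, its core contains $0$, and the support of no higher storm meets $K$. There is at most one good storm. The probability that $K$ meets the support of a storm higher than $u$ tends to zero. So, by the Mecke formula \cite[Theorem~4.1]{LP}, a good storm exists with probability $\rme^{-u}(1+o(1))$, and its conditional law is asymptotically, in total variation, the following: $x-u$ is standard exponential, $s$ is uniform on the ball of radius $\delta(x)$, and $Z$ is independent of both.

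  For large $u$, a good storm gives $X(t)=g(t-s)$ on $K$, and in particular $X(0)=x>u$. Hence $\pr(X(0)>u)\sim\rme^{-u}$, and conditioning on $X(0)>u$ is asymptotically the same as conditioning on the existence of a good storm. By (\ref{eq:C1}), (\ref{eq:C2}) and the continuity of $Z$, for $t\in K\setminus\{0\}$,
  \begin{align*}
    g(t-s)=a_t(x)+b_t(x)\{Z(t)+o_P(1)\} \; .
  \end{align*}
  This proves (\ref{eq:WT}).
\end{proof}

\begin{remark}
  To model extremal dependence up to a finite distance $\Delta>0$, it is proposed in \cite{WT} to take $a_t(x)=x$ and $b_t$ bounded for $|t|<\Delta$, with (\ref{eq:C1}) for $|t|>\Delta$. If $Z$ is real valued, no stationary process with $\pr(X(0)>u)\sim\rme^{-u}$ has this limit. Indeed, choose $t$ with $\Delta/2<|t|<\Delta$. Given $X(0)>u$, the difference $X(t)-X(0)$ is tight. So is $X(2t)-X(t)$, by (\ref{eq:WT}) at the site $t$ and the thresholds $u-K$, for $K$ large. Then $X(2t)-X(0)$ is tight, which contradicts (\ref{eq:C1}) at $2t$. A finite range of extremal dependence therefore requires residuals with mass at $-\infty$.
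\end{remark}

\section{Proof of Theorem~\ref{theo:main}}
\label{sec:proof}

Let $\mcp_W$ be the set of probability measures on $\Rset^W$ whose one dimensional marginals are all equal to $F$. We write $d_{BL}$ for the bounded Lipschitz distance and $\|\cdot\|$ for the total variation norm. We use the following duality theorem, due to Kellerer \cite{K}; see also \cite{RR}.

\begin{theorem}
  \label{theo:duality}
  If $W$ is finite and $c$ is a bounded Borel function on $\Rset^W$, then
  \begin{align*}
    \sup_{P\in\mcp_W}\int c\,\rmd P=\inf\sum_{i\in W}\int g_i\,\rmd F \; ,
  \end{align*}
  where the infimum is over the $F$-integrable functions $g_i:\Rset\to(-\infty,\infty]$ such that $c(\bx)\leq\sum_ig_i(x_i)$ for all $\bx$.
\end{theorem}

We also need to correct the marginals of the measures $M_u$.

\begin{lemma}
  \label{lem:repair}
  If (\ref{eq:local-a}) and (\ref{eq:local-b}) hold for some finite measures $M_u$, then (\ref{eq:local-a}) holds for some $P_u\in\mcp_W$.
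\end{lemma}

\begin{proof}
  Let $M_{u,j}$ be the $j$-th marginal of $M_u$, and let $\theta_j$ be the density of $M_{u,j}\wedge F$ with respect to $M_{u,j}$. Put $M'(\rmd\bx)=\prod_j\theta_j(x_j)M_u(\rmd\bx)$. The marginals $M'_j$ of $M'$ are dominated by $F$, and by (\ref{eq:local-b}),
  \begin{align*}
    \|M_u-M'\|\leq\sum_{j\in W}\|(M_{u,j}-F)^+\|=o(\bar F(u)) \; .
  \end{align*}
  Let $\epsilon=1-\|M'\|$. Define $P_u=M'+\epsilon\bigotimes_j\{(F-M'_j)/\epsilon\}$, or $P_u=M'$ if $\epsilon=0$. Then $P_u\in\mcp_W$. The added term gives to $\{x_i>u\}$ the mass $\bar F(u)-M'(x_i>u)$, which is $o(\bar F(u))$ by (\ref{eq:local-a}). Hence $P_u$ satisfies (\ref{eq:local-a}). If $V_i\cap W$ is empty, (\ref{eq:local-a}) holds at $i$ for every element of $\mcp_W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
  Clearly (ii) implies (i). To see that (i) implies (iv), integrate (\ref{eq:pointwise}) with respect to the law of a realization and divide by $\bar F(u)$.

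  \medskip\noindent\emph{(iv) implies (iii).} Fix $W$. Let $\mathcal C_u$ be the set of the families $\nu=(\nu_i)_{i\in W}$ of the form $\nu_i=P(\bN_{i,u}\in\cdot\mid x_i>u)$ with $P\in\mcp_W$. It is convex, because $P(x_i>u)$ does not depend on $P$. By Theorem~\ref{theo:duality}, (iv) implies that for all continuous $f_i$,
  \begin{align}
    \label{eq:support}
    \sum_i\mu_i(f_i)\leq\liminf_{u\to\infty}\sup_{\nu\in\mathcal C_u}\sum_i\nu_i(f_i) \; .
  \end{align}
  Let $A(\nu)\in\Rset^n$ be a vector formed by finitely many integrals $\nu_i(f)$ of continuous functions. Suppose that the distance from $A(\mu)$ to $A(\mathcal C_u)$ exceeds $\epsilon>0$ along a sequence $u\to\infty$. Then there are unit vectors $e_u$ such that $\langle e_u,A(\mu)-A(\nu)\rangle\geq\epsilon$ for all $\nu\in\mathcal C_u$. Since $A$ is bounded, a limit point of the $e_u$ provides functions $f_i$ which violate (\ref{eq:support}). Thus the distance tends to zero, for every $A$. The spaces $E_i$ are compact, so their bounded Lipschitz unit balls are totally bounded for the uniform norm. Hence $\inf_{\nu\in\mathcal C_u}\max_id_{BL}(\nu_i,\mu_i)\to0$, and (iii) holds with $M_u\in\mcp_W$.

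  \medskip\noindent\emph{(iii) implies (ii).} We measure levels by $\ell=-\log\bar F$. Under any element of $\mcp_W$, the variable $\ell(x_i)$ is standard exponential, and the events $\{x_i>u\}$ and $\{\ell(x_i)>\ell(u)\}$ are almost surely equal. The proof has four steps.

  \medskip\noindent\emph{Step 1: solutions in overlapping ranges of levels.} Let $W(n)=\{1,\dots,n\}^m\times\{1,\dots,d\}$. By Lemma~\ref{lem:repair}, there is $U(n)>0$ such that for every $a\geq U(n)$ some $P\in\mcp_{W(n)}$ satisfies
  \begin{align}
    \label{eq:range}
    d_{BL}\Big(P\big((N_{k|i}(x_i,x_k))_{k\in V_i\cap W(n)}\in\cdot\mid\ell(x_i)>v\big),\,G_i^{W(n)}\Big)\leq\frac1n
  \end{align}
  for all $i\in W(n)$ and $v\in[a,a+2n^{m+1}]$, where $G_i^{W(n)}$ is the corresponding marginal of $G_i$. To see this, take $P=P_u$ with $\ell(u)=a$. The conditioning in (\ref{eq:range}) restricts the first coordinate of $\bN_{i,u}$ to $[0,\rme^{a-v})$. Under $\mu_i$ this coordinate is uniform and independent of the others, so the convergence is uniform for bounded $v-a$.

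  Put $n_0=1$ and $v_0=U(1)$. Recursively, let $v_{p+1}=v_p+n_p^{m+1}$, and let $n_{p+1}=n_p+1$ if $v_p\geq U(n_p+1)$ and $n_{p+1}=n_p$ otherwise. Then $n_p\to\infty$, $n_p\leq p+1$, $v_p\geq p$, and $v_{p-1}\geq U(n_p)$ for $p\geq1$. For $p\geq1$ write $W_p=W(n_p)$, and choose $P_p\in\mcp_{W_p}$ which satisfies (\ref{eq:range}), with $n=n_p$, for all $v\in[v_{p-1},v_{p+1}]$.

  Let $\phi_p$ be the function which vanishes outside $(v_{p-1},v_{p+1})$, equals 1 at $v_p$, and is linear in between. Then $\sum_{p\geq1}\phi_p(v)=1$ for $v\geq v_1$. Call $h(\bx)=\max_j\ell(x_j)$ the height of $\bx$. The basic estimate is
  \begin{align}
    \label{eq:Delta}
    D(v):=\sum_{p\geq1}\int_{\{h>v\}}|\phi_p(h)-\phi_p(v)|\,\rmd P_p=o(\rme^{-v}) \; .
  \end{align}
  Indeed, $|\phi_p(h)-\phi_p(v)|\leq\int_v^h|\phi_p'(t)|\,\rmd t$ and $P_p(h>t)\leq|W_p|\rme^{-t}$, so that
  \begin{align*}
    D(v)\leq\int_v^\infty\sum_{p\geq1}|W_p|\,|\phi_p'(t)|\,\rme^{-t}\,\rmd t \; .
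  \end{align*}
  For almost every $t$ the sum has at most two nonzero terms, and
  \begin{align*}
    |W_p|\,|\phi_p'|\leq d\,n_p^m/n_{p-1}^{m+1}\leq2^md/n_{p-1}\to0 \; .
  \end{align*}

  \medskip\noindent\emph{Step 2: storms.} For each $s\in\Zset^m$ and $p\geq1$, take an independent Poisson process of points $(\bx,\boldsymbol\eta)\in\Rset^{W_p}\times[0,1]^{W_p}$ with intensity
  \begin{align*}
    n_p^{-m}\,\phi_p(h(\bx))\,P_p(\rmd\bx)\,\rmd\boldsymbol\eta \; .
  \end{align*}
  Each point is called a storm. It has height $h(\bx)$ and covers the set $W_p+s$. At a site $j$ of this set it has the value $x_{j-s}$ and the mark $\eta_{j-s}$.

  Let $\nu_j$ be the intensity measure of the pairs (height, value at $j$) of the storms which cover $j$. It does not change when $j$ is shifted. For each $p$ there are exactly $n_p^m$ locations $s$ such that $j\in W_p+s$. Therefore
  \begin{align*}
    \|\nu_j\|=\sum_p\int\phi_p(h)\,\rmd P_p\leq\sum_p|W_p|\rme^{-v_{p-1}}<\infty \; .
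  \end{align*}
  So each site is covered by finitely many storms. Their heights are almost surely distinct, since $h$ has no atom under $P_p$. Replacing $\phi_p(h)$ by $\phi_p(v)$ and using $P_p\in\mcp_{W_p}$, we get, for $v\geq v_1$ and every Borel set $B$,
  \begin{align}
    \label{eq:capacity}
    \nu_j((v,\infty)\times B)\leq F(B)+D(v) \; .
  \end{align}

  \medskip\noindent\emph{Step 3: exact marginals.} The values of the storms may overload some parts of $F$. We remove the excess from the lowest storms. The second marginal of $\nu_j$ is absolutely continuous with respect to $F$, so we can write $\nu_j(\rmd h,\rmd y)=F(\rmd y)\nu_j^y(\rmd h)$, with finite measures $\nu_j^y$ chosen invariant under shifts of $j$. If a storm of height $h$ has the value $y$ and the mark $\eta$ at $j$, we say that this value is retained if
  \begin{align*}
    \nu_j^y((h,\infty))+\eta\,\nu_j^y(\{h\})\leq1 \; .
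  \end{align*}
  The image of $\nu_j^y(\rmd h)\,\rmd\eta$, restricted to $\{h>v\}$, by the left hand side is the Lebesgue measure on $(0,\nu_j^y((v,\infty)))$. This has two consequences. First, the intensity measure of the retained values at $j$ is $\min(1,\|\nu_j^y\|)F(\rmd y)$, which is dominated by $F$. Second, the expected number of storms higher than $v$ which cover $j$ and whose value at $j$ is not retained is
  \begin{align}
    \label{eq:loss}
    \int\big(\nu_j^y((v,\infty))-1\big)^+F(\rmd y)\leq D(v) \; .
  \end{align}
  The inequality is (\ref{eq:capacity}) with $B=\{y:\nu_j^y((v,\infty))>1\}$.

  Call the site $j$ filled if it is covered and the value at $j$ of the highest storm covering it is retained. In that case let $X_j$ be this value. The measure $\sigma_j=\pr(j\text{ is filled},\,X_j\in\cdot)$ is dominated by the intensity of the retained values, hence by $F$. Also $\|\sigma_j\|<1$, since $j$ is uncovered with positive probability. At the sites which are not filled, draw $X_j$ from $(F-\sigma_j)/(1-\|\sigma_j\|)$, using additional i.i.d.\ uniform variables. Then every $X_j$ has distribution $F$, and $X$ is a shift equivariant function of an i.i.d.\ field on $\Zset^m$.

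  \medskip\noindent\emph{Step 4: the conditional limits.} Fix $i\in T$ and a finite set $K$ such that $i\in K\subset V_i\cup\{i\}$. Define a measure on $\Rset^K$ by
  \begin{align*}
    Q_v=\sum_{p\geq1}\phi_p(v)\,n_p^{-m}\sum_{s:\,K\subset W_p+s}P_p\big((x_{j-s})_{j\in K}\in\cdot\,,\ \ell(x_{i-s})>v\big) \; .
  \end{align*}
  The inner sum has $n_p^m(1-O(1/n_p))$ terms, each of mass $\rme^{-v}$. Thus $\|Q_v\|\sim\rme^{-v}$. Let $Q_v'$ be the intensity measure of the values on $K$ of the storms which cover $K$ and whose value $y$ at $i$ satisfies $\ell(y)>v$. Such storms are higher than $v$, so $\|Q_v'-Q_v\|\leq D(v)$.

  Call one of these storms good if all its values on $K$ are retained and no higher storm meets $K$. There is at most one good storm, and if there is one, then $X$ coincides with it on $K$. Let $Q_v''$ be the law of $(X_j)_{j\in K}$ restricted to the event that a good storm exists. By the Mecke formula and (\ref{eq:loss}), $Q_v''\leq Q_v'$ and
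  \begin{align*}
    \|Q_v'-Q_v''\|\leq|K|D(v)+\|Q_v'\|\sum_{j\in K}\nu_j((v,\infty)\times\Rset)=o(\rme^{-v}) \; ,
  \end{align*}
  where we have used (\ref{eq:Delta}) and the finiteness of $\nu_j$. In particular, a good storm exists with probability $\rme^{-v}(1+o(1))$. This event is contained in $\{\ell(X_i)>v\}$, whose probability is exactly $\rme^{-v}$. We conclude that
  \begin{align*}
    \lim_{v\to\infty}\big\|\pr\big((X_j)_{j\in K}\in\cdot\mid\ell(X_i)>v\big)-\rme^vQ_v\big\|=0 \; .
  \end{align*}
  Up to a factor which tends to 1, the measure $\rme^vQ_v$ is a mixture of conditional laws under measures $P_p$ such that $v\in[v_{p-1},v_{p+1}]$. By (\ref{eq:range}) and the shift invariance of the model, under each of these laws the vector $(N_{k|i}(x_i,x_k))_{k\in K\setminus\{i\}}$ is within distance $1/n_p$ of the corresponding marginal of $G_i$. Since $n_p\to\infty$, (\ref{eq:realization}) follows.
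\end{proof}

\section{Concluding remarks}
\label{sec:concluding}

We have determined which families of conditional limits belong to a single random vector or stationary lattice process. For the usual normalizations, all the restrictions come from components that are extreme at the same time. Several questions are not answered by our results.

\paragraph{Finite thresholds.}
Our theorems concern limits. They do not say that conditional models can agree exactly above a finite threshold, which is the requirement examined in \cite{HT,LT}. The convergence in our construction may be slow, and it would be useful to know the best rate at which a given model can be realized.

\paragraph{Explicit criteria.}
Theorem~\ref{theo:main} covers extremally dependent models with residuals that have mass at $-\infty$ (at zero on the Pareto scale), or with some $\beta_{k|i}<0$, but we have not reduced it to closed formulas in these cases. Section~\ref{sec:counter} shows that in the first case such formulas would have to involve more than two conditioning sites.

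\paragraph{Continuous parameter.}
Theorem~\ref{theo:spatial} is a sufficient condition, and it prescribes only the upper tail of the marginal distribution. We do not have a full analogue of Theorem~\ref{theo:main} for processes with continuous paths.

\end{document}
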